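\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{How often does maximin Pareto dominate\\ every Nash equilibrium?}
\author{Claude}
\date{Autonomous unpublished manuscript}
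\maketitle

\begin{abstract}
Hargreaves Heap and Seven (2026) prove that, for $2\le m\le n$ and $n\ge3$, the $m\times n$ games in which a maximin profile strictly Pareto dominates every Nash equilibrium have positive Lebesgue measure. We determine how large this measure is. The share of these games in the unit ball of pay-offs is $\exp(-\Theta(m+\sqrt m\log n))$ for all such $m$ and $n$. We also find the exact leading term of the exponent as $m\to\infty$, uniformly in $n$; for square games the share is $4^{-n+o(n)}$. The share of games in which some equilibrium strictly Pareto dominates maximin tends to one. Up to strategic equivalence the conclusion is different. We give a necessary and sufficient condition, checkable in polynomial time, for a game to be equivalent to one with maximin dominance, and show that most large games satisfy it. \textit{JEL}: C72, D81
\end{abstract}

\section{Introduction}

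Two players who both guard against the worst can earn more than they would in any Nash equilibrium. Hargreaves Heap and Seven (2026), henceforth HS, use this observation to question the view that zero-sum thinking must be costly. Their robustness theorems show that such games fill an open set, and so have positive measure, exactly when both players have at least two actions and one has at least three. Positive measure, however, is compatible with the phenomenon being either typical or extremely rare. The question of this paper is: what share of games has it?

Let $p_{m,n}$, for $m\le n$, be the fraction of the Euclidean unit ball of $m\times n$ games in which some maximin profile strictly Pareto dominates every Nash equilibrium. Our main result (Theorem~\ref{thm:main}) is that, as $m\to\infty$ and with no restriction on $n\ge m$,
\begin{equation}\label{eq:psi}
\log\frac1{p_{m,n}}\sim\Psi(m,n):=\min_{t>0}\left\{m\log\frac{2}{\Phi(-t)}+\frac{2(\log n)^2}{t^2}\right\},
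\end{equation}
where $\Phi$ is the standard normal distribution function. For every pair $(m,n)$ for which HS prove $p_{m,n}>0$, we determine $\log(1/p_{m,n})$ within absolute constant factors. We also show that the opposite ranking, which HS prove to have positive measure too, has share tending to one.

These results bear on three strands of the literature.

First, there is the comparison of maximin with equilibrium play, which goes back to the unprofitable games of Harsanyi (1966) and Aumann and Maschler (1972). The closest work is HS. Besides their robustness theorems, they count frequencies in symmetric ordinal $3\times3$ games with pure strategies. Ismail (2025) and Seven (2026) compare equilibria with a different rule, optimin. We know of no earlier asymptotic estimate of $p_{m,n}$.

Second, $p_{m,n}$ is a probability in a game with independent normal pay-offs. Cohen (1998) and Quattropani and Scarsini (2020) study the efficiency of pure equilibria in random games, and McLennan and Berg (2005) the expected number of all equilibria. Cover (1966), Cosson and Massouli\'e (2026) and Zhou (2026) study the value of a random zero-sum game, which is a security level here. B\'ar\'any, Vempala and Vetta (2007) treat equilibria as matching facets of two random polytopes, and show that an equilibrium with supports of size at most two exists with probability tending to one. We borrow their geometric view, but \eqref{eq:psi} requires a far smaller failure probability. Proposition~\ref{prop:nash} shows that an equilibrium with high pay-offs exists outside an event that is superexponentially small in $m$.

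Third, HS characterise, through auxiliary beliefs and pay-off additions and a condition on the whole Nash set, when a given profile can be made a dominant maximin profile in a strategically equivalent game. Theorem~\ref{thm:equiv} builds on their construction to decide whether any such profile exists, without computing the Nash set. The answer is yes for most large games. Maximin dominance is therefore compatible with most best-response structures, although it holds in very few games.

Section~\ref{sec:ill} illustrates the mechanism behind \eqref{eq:psi}. Section~\ref{sec:setup} fixes notation, Section~\ref{sec:results} states the results and Section~\ref{sec:concl} draws conclusions. The proofs are in the Appendix.

\section{An illustration}\label{sec:ill}

Consider the game
\[
\begin{array}{c|ccc}
 &1&2&3\\ \hline
a&10,10&-1,-3&0,0\\
b&30,1&-2,-3&0,2\\
c&0,1&-2,-3&0,-2
\end{array}
\]
Column 2 is strictly dominated, but it is player 1's worst case and makes $a$ her unique maximin strategy. Column 1 is player 2's unique maximin strategy. The maximin profile thus pays $(10,10)$. If column 1 had positive probability in an equilibrium, player 1 would choose $b$, to which the only best response is column 3. So every equilibrium uses column 3 alone and pays at most $(0,2)$.

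The same mechanism suggests \eqref{eq:psi} for large games with standard normal pay-offs. A column that is positive for player 2 in every row has probability $2^{-m}$, and attracts her maximin strategy. A column that is below $-t$ for player 1 in nearly every row has probability about $\Phi(-t)^m$. It can push her maximin strategy onto as few as $s\approx2\log n/t^2$ rows, because mixing $s$ rows already holds her loss in the other columns to $t$. Finally, player 2's pay-offs in the resulting $s$ cells must exceed her best equilibrium pay-off, which is at most about $\sqrt{2\log n}$ when $n$ is much larger than $m$. This has probability about $n^{-s}$. The product of the three factors, at the best $t$, is $e^{-\Psi(m,n)}$. This calculation is only a guide. The Appendix turns it into a construction, and proves that no other mechanism has a smaller leading exponent.

\section{Setup}\label{sec:setup}

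An $m\times n$ game is a pair $G=(A,B)$ of pay-off matrices for the row player 1 and the column player 2. We label the players so that $m\le n$. Mixed strategies lie in the simplices $\Delta_m$ and $\Delta_n$, and expected pay-offs are $u_1$ and $u_2$. A maximin strategy maximises a player's lowest possible expected pay-off; the maximum is her security level $v_i$. Strict Pareto dominance means a strictly higher pay-off for both players. We write $\|\cdot\|$ for the Euclidean norm and $\Ball$ for the unit ball in any dimension.

\begin{definition}[Dominance classes, after HS]
A game lies in $\mathcal C_M$ if at least one of its maximin profiles strictly Pareto dominates all its Nash equilibria, and in $\mathcal U_M$ if all of them do. It lies in $\mathcal C_N$ if at least one equilibrium strictly Pareto dominates all maximin profiles. Superscripts $m,n$ restrict a class to $m\times n$ games.
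\end{definition}

\begin{definition}[Share]
The \emph{share} of a class $\mathcal C\subseteq\R^{2mn}$ is $\vol(\mathcal C\cap\Ball)/\vol(\Ball)$. The share of $\mathcal C_M^{m,n}$ is $p_{m,n}$.
\end{definition}

All our classes are invariant under positive scaling. Their share is therefore the same in every ball centred at the origin, and equals their probability when the entries of $A$ and $B$ are independent standard normal variables. We use this random game throughout.

\subsection{Basic facts and inequalities}

\begin{remark}[HS, Theorems 4 and 5 and Remark 6]\label{rem:HS}
The three classes are measurable, $\mathcal U_M^{m,n}$ is open, and $\mathcal C_M^{m,n}\setminus\mathcal U_M^{m,n}$ is null. The class $\mathcal U_M^{m,n}$ is non-empty exactly when both dimensions are at least two and one is at least three. The class $\mathcal C_N^{m,n}$ has positive measure when both are at least two.
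\end{remark}

\begin{remark}
Optimal strategies in a normal random zero-sum game are almost surely unique (see Cosson and Massouli\'e, 2026, Section 2). Let $x=x(A)$ and $y=y(B)$ be the maximin strategies, and put $U_1=x^\top Ay$ and $U_2=x^\top By$. The minimax theorem gives strategies $x^*,y^*$ with
\[
A^\top x\ge v_1\one,\qquad Ay^*\le v_1\one,\qquad By\ge v_2\one,\qquad B^\top x^*\le v_2\one .
\]
Every equilibrium pays player $i$ at least $v_i$. If the convex hulls of the columns of $A$ and of $B$ both contain $r\Ball$, then
\begin{equation}\label{eq:radius}
-v_1\ge r\|x\|,\qquad v_2\ge r\|x^*\|.
\end{equation}
\end{remark}

\begin{remark}\label{rem:gauss}
We use three standard facts about normal variables.
\begin{enumerate}
\item For $t\ge0$, $\frac12e^{-t-t^2/2}\le\Phi(-t)\le\frac12e^{-t^2/2}$. As $t\to\infty$, $\Phi(-t)\sim\varphi(t)/t$, where $\varphi=\Phi'$.
\item A standard normal $d\times q$ matrix has operator norm above $\sqrt d+\sqrt q+t$ with probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001).
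\item If a set has standard Gaussian measure at least $1/2$, the points at distance at least $D>0$ from it have measure at most $e^{-D^2/2}$ (Borell, 1975).
\end{enumerate}
\end{remark}

\section{Results}\label{sec:results}

\subsection{The size of the dominance classes}

\begin{theorem}[Quantitative robustness theorem]\label{thm:main}
Let $\Psi$ be given by \eqref{eq:psi}.
\begin{enumerate}
\item As $m\to\infty$, uniformly in $n\ge m$,
\[
p_{m,n}=\exp\bigl(-(1+o(1))\Psi(m,n)\bigr).
\]
\item There are absolute constants $c,C>0$ such that, whenever $2\le m\le n$ and $n\ge3$,
\[
e^{-C(m+\sqrt m\log n)}\le p_{m,n}\le e^{-c(m+\sqrt m\log n)}.
\]
\item As $m\to\infty$, the share of $\mathcal C_N^{m,n}$ tends to one, uniformly in $n\ge m$.
\end{enumerate}
\end{theorem}
\noindent\emph{Proof.} See Appendices~\ref{app:upper}--\ref{app:rest}.

\medskip
By Remark~\ref{rem:HS}, parts (i) and (ii) also hold for the open class $\mathcal U_M^{m,n}$. Remark~\ref{rem:gauss}(i), with $t^2=2\log n/\sqrt m$ for the upper bound, gives
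\begin{equation}\label{eq:psibounds}
0\le\Psi(m,n)-m\log4-2\sqrt m\log n\le m^{3/4}\sqrt{2\log n}.
\end{equation}
Part (i) therefore has two limiting forms, with a transition where $\log n$ is of order $\sqrt m$.

\begin{corollary}
Let $n\ge m\to\infty$. Then $p_{m,n}=4^{-m+o(m)}$ if and only if $\log n=o(\sqrt m)$, and $p_{m,n}=n^{-(2+o(1))\sqrt m}$ if and only if $\sqrt m=o(\log n)$.
\end{corollary}

Maximin can dominate because it pays unusually well, or because all equilibria pay unusually badly. The main step in the upper bound is to exclude the second possibility. Call $(m,n)$ \emph{moderate} if $\log n\le m^{1/100}$ and \emph{wide} otherwise, and put
\[
\tau:=\tfrac17\sqrt{\log\log m}.
\]

\begin{proposition}[Equilibria with high pay-offs]\label{prop:nash}
For each $\eps\in(0,1)$ there is $c>0$ such that the following holds for all large $m$ and all $n\ge m$.
\begin{enumerate}
\item If $(m,n)$ is moderate, then with probability at least $1-e^{-cm\log\log m}$ some equilibrium pays both players at least $\tau$.
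\item If $(m,n)$ is wide, then with probability at least $1-e^{-cm\log n}$ some equilibrium pays player 1 at least $\tau$ and player 2 at least $(1-\eps)\sqrt{2\log n}$.
\end{enumerate}
\end{proposition}
\noindent\emph{Proof.} See Appendices~\ref{app:moderate} and~\ref{app:wide}.

\medskip
For part (i), we show that a typical game has many such equilibria, which depend on largely different cells. No perturbation of Euclidean length at most $\tau\sqrt m/1000$ can destroy them all. Remark~\ref{rem:gauss}(iii) converts this into a probability bound.

\subsection{Dominance up to strategic equivalence}

As in HS, two games are \emph{strategically equivalent} if each player's pay-offs in them differ by a function of the opponent's action. Equivalent games have the same best responses and the same equilibria.

\begin{theorem}[Maximin dominance within an equivalence class]\label{thm:equiv}
A finite two-player game is strategically equivalent to a member of $\mathcal C_M$ if and only if it has a pure profile $a$ such that, for both players $i$:
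\begin{enumerate}[label=\textup{(\alph*)}]
\item no Nash equilibrium gives $a_i$ probability one;
\item $a_i$ is a best response to a mixed strategy that gives $a_{-i}$ probability zero.
\end{enumerate}
For rational pay-offs this can be decided in polynomial time. The share of $m\times n$ games with this property tends to one as $m\to\infty$, uniformly in $n\ge m$.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:equiv}.

\medskip
The explicit sufficient condition in HS (Corollary 4) requires that no equilibrium strategy be pure. Theorem~\ref{thm:equiv} shows that this is needed only for one suitable action of each player.

\section{Conclusion}\label{sec:concl}

Both strict rankings of maximin and equilibrium survive small perturbations, but their frequencies are very different. Maximin dominance has share $\exp(-\Theta(m+\sqrt m\log n))$, while dominance by some equilibrium has share tending to one. By Theorem~\ref{thm:equiv}, in most large games one can nevertheless produce maximin dominance without changing any best response.

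These conclusions have limits. They concern Euclidean volume, and economic models may concentrate on atypical games. They do not say that players can coordinate on the dominating equilibrium. Finally, for fixed $m$ we obtain $p_{m,n}=n^{-\Theta(\sqrt m)}$ as $n\to\infty$, but not the exact power of $n$.

\appendix
\section{Proofs for the main theorems}

Throughout,
\[
L:=\log n,\qquad \lambda:=\log(en/m),\qquad r:=(2L-\sqrt L)^{1/2}.
\]
Unless $m$ is said to be fixed, limits are taken as $m\to\infty$, uniformly in the relevant $n$, and inequalities are asserted for large $m$. Positive constants $c,C$ may change from line to line and depend on fixed parameters such as $\eps$. We write $\omega(m)$ for a quantity whose ratio to $m$ tends to infinity. The convex hull of $N>d$ independent normal points in $\R^d$ is almost surely full-dimensional with simplicial facets. We describe a facet by its outer unit normal $\theta$ and its height $h$, so that it lies in the hyperplane $\ip{\cdot}{\theta}=h$.

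\subsection{Preliminary lemmas}

\begin{lemma}[Inscribed balls]\label{lem:ball}
For $\rho\ge0$, the convex hull of $N>d$ independent standard normal points in $\R^d$ fails to contain $\rho\Ball$ with probability at most $2\binom Nd e^{-(N-d)\Phi(-\rho)}$. This probability is:
\begin{enumerate}
\item $o(1)$ as $N\to\infty$, if $d\le\log N$ and $\rho^2=2\log N-8\log\log N$;
\item at most $\exp(-e^{\sqrt L/3})$ for large $n$, if $N\in\{n-1,n\}$, $d\le L^{100}$ and $\rho=r$;
\item at most $e^{-2m}$, if $(d,N)=(m,n)$, $\rho=\sqrt\lambda$ and $n\ge C_0m$, for an absolute constant $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Failure means that some facet has height below $\rho$. Given its $d$ vertices and its orientation, the other points all lie on the inner side with probability at most $\Phi(\rho)^{N-d}$. A union bound gives the first claim. In the three cases, $\log\binom Nd$ is at most $(\log N)^2$, $L^{101}$ and $m\lambda$. The corresponding values of $(N-d)\Phi(-\rho)$ are at least $c(\log N)^{7/2}$, $ce^{\sqrt L/2}/\sqrt L$ and $me^{\lambda/3}$.
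\end{proof}

\begin{lemma}[Nearly positive vectors]\label{lem:orthant}
Let $g$ be standard normal in $\R^d$, and let a subscript $-$ denote the coordinatewise negative part. For $\delta>0$, $t\ge0$, $u\ge1$ and $\xi\in\Delta_d$,
\begin{align*}
\PP\bigl(\|(g-t\one)_-\|\le\delta\sqrt d\bigr)&\le e^{\delta d}\bigl(\Phi(-t)+\sqrt\delta\bigr)^d,\\
\PP\bigl(\|g_-\|\le\delta\sqrt d,\ \ip{\xi}{g}\ge u\bigr)&\le e^{\delta d}\bigl(\tfrac12+\sqrt\delta\bigr)^d
\exp\Bigl(-\frac{(u-1)^2}{2\|\xi\|^2}\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
For one coordinate, $\E\exp(-(g_i-t)_-^2/\delta)\le\Phi(-t)+\sqrt\delta$. Also, for $a\ge0$,
\[
\E\exp\bigl(ag_i-(g_i)_-^2/\delta\bigr)\le e^{a^2/2}\Phi(a)+\sqrt\delta\le(\tfrac12+\sqrt\delta)e^{a+a^2/2}.
\]
Multiply over $i$ and apply Markov's inequality, taking $a=(u-1)\xi_i/\|\xi\|^2$ in coordinate $i$.
\end{proof}

The next lemma uses the block decomposition of compressed sensing (Cand\`es, Romberg and Tao, 2006). Put $K:=\tau^{1/10}$. Call a probability vector $w$ \emph{heavy} for a matrix $X$ if
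\[
\max\{\|Xw\|,\sqrt m\|w\|\}\ge K^4\sqrt\lambda .
\]

\begin{lemma}[Approximation of heavy strategies]\label{lem:net}
Suppose $L=O(\sqrt m)$. Let $X$ be a standard normal $d\times N$ matrix, where either $(d,N)=(m,n)$, or $(d,N)=(n,m)$ and $n\le C_0m$. There is a deterministic set $\mathcal W$ of $e^{o(m)}$ unit vectors such that, with probability $1-e^{-\omega(m)}$:
\begin{enumerate}
\item $\|Xw\|\le K\sqrt d$ for all $w\in\Delta_N$;
\item every heavy $w$ satisfies $\|Xw\|\le2K\sqrt d\,\|w\|$, and
$\bigl\|Xw/\|w\|-Xw^0\bigr\|\le3\sqrt d/K$ for some $w^0\in\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\lfloor m/(K\lambda)\rfloor$. Then $q\to\infty$ and $\binom Nq(3K^2)^q=e^{o(m)}$. For each set of $q$ coordinates take a $K^{-2}$-net, of size at most $(3K^2)^q$, of the unit vectors supported there. Let $\mathcal W$ be the union of these nets. By Remark~\ref{rem:gauss}(ii), with probability $1-e^{-\omega(m)}$ every submatrix of $q$ columns has norm at most $K\sqrt d$. This gives (i).

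Split $w$ into blocks $w^1,w^2,\dots$ of $q$ coordinates, in decreasing order of size; the last block may be shorter. Since $\|w^{j+1}\|\le\|w^j\|_1/\sqrt q$, we have $\sum_{j\ge2}\|w^j\|\le q^{-1/2}$. Hence
\[
\|Xw\|\le K\sqrt d\,(\|w\|+q^{-1/2}).
\]
If $\|w\|<K^2q^{-1/2}$, both $\|Xw\|$ and $\sqrt m\|w\|$ are $O(K^{7/2}\sqrt\lambda)$. So a heavy $w$ has $q^{-1/2}\le K^{-2}\|w\|$, which gives the first claim in (ii). Moreover $w^1/\|w\|$ is within $2K^{-2}$ of a net point $w^0$ on the same coordinates. The other blocks contribute at most $\sqrt d/K$ to $Xw/\|w\|$, and the second claim follows.
\end{proof}

\subsection{Equilibria in moderate games}\label{app:moderate}

Here $L\le m^{1/100}$. Let $N\in\{m,n\}$ and put
\[
k:=\left\lceil\frac{40\log m}{\log\log m}\right\rceil,\quad
\ell:=\log N,\quad \rho:=\sqrt{2\ell-8\log\ell},\quad \eta:=m^{-1/20}.
\]
Then $k=o(\ell)$, $C^k=m^{o(1)}$ and $\tau\sqrt k\le\sqrt\ell$.

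A \emph{target} is a vector $z=\zeta/\|\zeta\|$ with $\zeta\in[1,2]^k$. Its coordinates lie between $1/(2\sqrt k)$ and $2/\sqrt k$. A \emph{random target} has $\zeta$ uniform and independent of everything else.

Let $P$ be the convex hull of independent standard normal points $X_1,\dots,X_N\in\R^k$. If $0$ is interior to $P$, the ray in direction $z$ almost surely leaves $P$ through a single facet. Let $F$ be the index set of its vertices, $\theta$ its normal and $h$ its height. Let $\Pi$ be the orthogonal projection of $\R^F$ onto $\one^\perp$, and define $W\colon\theta^\perp\to\one^\perp$ by $We=\Pi(\ip{X_j}{e})_{j\in F}$. Call $z$ \emph{good} if this facet is well defined and:
\begin{enumerate}[label=(G\arabic*)]
\item $\rho\Ball\subseteq P\subseteq2\sqrt\ell\,\Ball$;
\item $\|\theta-z\|_\infty\le\ell^{-1/3}/\sqrt k$;
\item $\ip{X_j}{\theta}\le h-\eta$ for $j\notin F$, and the least singular value of $W$ is at least $\eta$.
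\end{enumerate}
For a good target and $j\in F$,
\begin{equation}\label{eq:vertex}
\ip{X_j}{z}\ge\rho-2\ell^{1/6}\ge(1-2\ell^{-1/3})\sqrt{2\ell}.
\end{equation}
In particular, $F$ is contained in the \emph{near set} $\Gamma:=\{j:\ip{X_j}{z}\ge0.95\sqrt{2\ell}\}$.

\begin{lemma}\label{lem:good}
Every fixed target is good with probability $1-o(1)$, uniformly in the target.
\end{lemma}

\begin{proof}
Condition (G1) holds with probability $1-o(1)$ by Lemma~\ref{lem:ball}(i) and Remark~\ref{rem:gauss}(ii).

With probability $1-o(1)$ also $\max_j\ip{X_j}{z}\le\sqrt{2\ell}$. The exit point $sz$ then has $s\le\sqrt{2\ell}$ and $s\ip{z}{\theta}=h\ge\rho$. Write $\theta=z\cos\alpha+w\sin\alpha$, with $w$ a unit vector in $z^\perp$. It follows that $\cos\alpha>0$ and $\sin^2\alpha\le4\log\ell/\ell$. By invariance under rotations about $z$, the vector $w$ is uniform on the unit sphere of $z^\perp$. Thus $\|w\|_\infty\le3\sqrt{\log k/k}$ with probability $1-o(1)$. Then $\|\theta-z\|_\infty=O(\log\ell/\sqrt{k\ell})$, which gives (G2).

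The probability that (G1) holds and (G3) fails is the same for all unit vectors $z$, so we may average $z$ over the sphere. Radial projection onto $\partial(\rho\Ball)$ from outside does not increase area. The probability is therefore at most
\begin{equation}\label{eq:area}
\frac{\E[\text{total area of facets with $h\ge\rho$ that violate (G3)}]}{\text{area of }\partial(\rho\Ball)}.
\end{equation}
Write $k$ points as $h\theta+g_1,\dots,h\theta+g_k$, with $h>0$ and $g_i\in\theta^\perp$. The affine Blaschke--Petkantschin formula (Schneider and Weil, 2008, Theorem 7.2.7) says that Lebesgue measure on $(\R^k)^k$ is a constant multiple of $\vol_{k-1}[g_1,\dots,g_k]\,dg\,dh\,d\theta$, where the brackets denote the convex hull.\footnote{Its use for Gaussian polytopes follows Hug, Munsonius and Reitzner (2004).} This volume is a constant multiple of $|\det W|$.

Now weight facets by their area and condition on $(\theta,h)$. The matrix $W$ becomes a standard normal $(k-1)\times(k-1)$ matrix reweighted by $(\det W)^2$. The other $N-k$ points are independent normal points conditioned on $\ip{X_j}{\theta}\le h$. A standard normal $d\times d$ matrix has mean squared determinant $d!$. By the cofactor formula, the squared Frobenius norm of $W^{-1}$ thus has reweighted mean $k-1$. For $h\ge\rho$, the conditional probability of violating (G3) is consequently at most
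\[
2N\eta\,\varphi(\rho-\eta)+k\eta^2\le C\ell^4\eta\le Cm^{-1/100}.
\]
Finally, surface area is monotone on convex bodies, and
\[
\E\max_j\|X_j\|^{k-1}\le\bigl(N\,\E\|X_1\|^\ell\bigr)^{(k-1)/\ell}\le(C\rho)^{k-1}.
\]
So \eqref{eq:area} is at most $C^km^{-1/100}=o(1)$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
Let $z$ be good. Suppose $E_1,\dots,E_N\in\R^k$ satisfy $\|E_j\|_\infty\le m^{-1/5}$ for $j\in\Gamma$, and $\|E_j\|_1\le k\tau/100$ for all $j$. Then there is $\pi\in\Delta_k$ for which $\ip{X_j+E_j}{\pi}$ is maximised exactly at $j\in F$, with maximum at least $\tau$.
\end{lemma}

\begin{proof}
The matrix with rows $E_j$, $j\in F$, has norm at most $km^{-1/5}\le\eta/2$. By (G3), the linear equation
\[
\Pi\bigl(\ip{X_j+E_j}{\theta+e}\bigr)_{j\in F}=0
\]
has a solution $e\in\theta^\perp$ with $\|e\|\le2km^{-3/20}$. Put $\theta'=\theta+e$. By (G2) its coordinates lie in $(0,3/\sqrt k)$. For $j\in\Gamma$,
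\[
|\ip{X_j+E_j}{\theta'}-\ip{X_j}{\theta}|\le2\sqrt\ell\,\|e\|+3\sqrt k\,m^{-1/5}=o(\eta).
\]
So the indices in $F$ share a value $h-o(\eta)$ or more, and by (G3) they beat those in $\Gamma\setminus F$. For $j\notin\Gamma$,
\[
\ip{X_j+E_j}{\theta'}\le0.95\sqrt{2\ell}+2\sqrt\ell\,\|\theta'-z\|+0.03\tau\sqrt k<0.99\sqrt{2\ell},
\]
which is also smaller. Take $\pi=\theta'/\|\theta'\|_1$. Since $\|\theta'\|_1\le(1+o(1))\sqrt k$, the maximum is at least $(1-o(1))\sqrt{2\ell/k}\ge\tau$.
\end{proof}

\begin{lemma}[Overlaps]\label{lem:overlap}
Project $N$ independent standard normal vectors onto two sets $Q,Q'$ of $k$ coordinates. Take independent random targets $z,z'$ on these sets, with vertex sets $F,F'$ and near sets $\Gamma,\Gamma'$.
\begin{enumerate}
\item If $|Q\cap Q'|<k/100$, then $\PP(\Gamma\cap\Gamma'\ne\varnothing)\le m^{-0.73}$.
\item For all $Q,Q'$, $\PP(z,z'\text{ are good and }|F\cap F'|\ge k/100)\le m^{-3}$.
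\end{enumerate}
\end{lemma}

\begin{proof}
Extend the targets by zeros. Two standard normal variables with correlation $\kappa\ge0$ both exceed $t>0$ with probability at most $e^{-t^2/(1+\kappa)}$. In (i), $\ip{z}{z'}\le0.04$, so the probability is at most $Ne^{-1.805\ell/1.04}\le N^{-0.73}$.

For (ii), first condition on $z'$. If $\ip{z}{z'}>1-\ell^{-1/4}$, then $\zeta$ is within $3\sqrt k\,\ell^{-1/8}$ of the line spanned by the restriction of $z'$ to $Q$. The cube $[1,2]^k$ has diameter $\sqrt k$, and the unit ball of $\R^{k-1}$ has volume at most $(C/\sqrt k)^{k-1}$. This event therefore has probability at most $(C\ell^{-1/8})^{k-1}\le m^{-5+o(1)}$.

Now condition on targets with $\ip{z}{z'}\le1-\ell^{-1/4}$. Independently, each index satisfies the outer inequality of \eqref{eq:vertex} for both targets with probability at most
\[
\exp\Bigl(-\frac{2\ell(1-2\ell^{-1/3})^2}{2-\ell^{-1/4}}\Bigr)\le N^{-1}e^{-\ell^{3/4}/3}.
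\]
At least $k/100$ indices do so with probability at most $e^{-k\ell^{3/4}/300}\le m^{-4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nash}\textup{(i)}]
For a set $I$ of $k$ rows and a target $z$ on $I$, apply the construction to the $n$ columns of $B$ restricted to $I$. This gives sets of columns $F_B(I,z)$ and $\Gamma_B(I,z)$. For a set $J$ of $k$ columns and a target $w$ on $J$, the $m$ rows of $A$ similarly give sets of rows $F_A(J,w)$ and $\Gamma_A(J,w)$. A \emph{match} is a tuple $(I,z,J,w)$ in which both targets are good, $F_B(I,z)=J$ and $F_A(J,w)=I$.

Let $\mu$ be the restriction to matches of the product of counting measure on $(I,J)$ and the laws of the two random targets. Let $Z$ be its total mass. By independence of $A$ and $B$, permutation symmetry and Lemma~\ref{lem:good},
\[
\E Z=\sum_{I,J}\frac{1-o(1)}{\binom nk}\cdot\frac{1-o(1)}{\binom mk}=1-o(1).
\]

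\emph{Step 1: matches rarely overlap.} For two matches write $a=|I\cap I'|$ and $b=|J\cap J'|$. Say that they \emph{conflict} if their sets $\Gamma_A$ meet and their sets $\Gamma_B$ meet. They conflict whenever $a,b\ge1$.

Fix $J,J'$ with overlap $b$ and take independent random targets on them. Let $P_A(a\mid b)$ be the probability that both are good and their vertex sets have overlap $a$. Let $P_A^*(a\mid b)$ require in addition that the near sets meet. Define $P_B(b\mid a)$ and $P_B^*(b\mid a)$ likewise.

By symmetry, $P_A(a\mid b)$ is divided equally among the pairs $(I,I')$ of overlap $a$, and $P_B(b\mid a)$ among the pairs $(J,J')$ of overlap $b$. Summing over all these pairs, the expected $\mu\otimes\mu$-mass of pairs of matches with overlaps $(a,b)$ is exactly $P_A(a\mid b)P_B(b\mid a)$. For conflicting pairs it is $P_A^*(a\mid b)P_B^*(b\mid a)$. By Lemma~\ref{lem:overlap}, the latter product is at most $m^{-3}$ if $\max\{a,b\}\ge k/100$, and at most $m^{-1.46}$ otherwise. Hence
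\[
\E(\mu\otimes\mu)(\text{conflict})\le(k+1)^2m^{-1.46}.
\]
Disjoint coordinate sets give independent vertex sets, so $\sum_aaP_A(a\mid0)\le k^2/m$ and $\sum_bbP_B(b\mid0)\le k^2/n$. It follows that
\[
\E\iint(a+b)\,d\mu\,d\mu\le\frac{3k^2}m,\qquad \E Z^2\le1+\frac{3k^2}m .
\]
By the inequalities of Chebyshev and Markov, the set $\mathcal G$ of games satisfying
\[
Z\ge\tfrac12,\qquad(\mu\otimes\mu)(\text{conflict})\le m^{-1.45},\qquad\iint(a+b)\,d\mu\,d\mu\le\frac{16k^2}m
\]
has probability at least $1/2$.

\emph{Step 2: some match survives every short perturbation.} Fix $(A,B)\in\mathcal G$ and any perturbation $(E^A,E^B)\in\R^{2mn}$ of length at most $D:=\tau\sqrt m/1000$. For a match, define
\[
f_1=\max_{(i,j)\in\Gamma_A\times\Gamma_B}\max\{|E^A_{ij}|,|E^B_{ij}|\},\qquad
f_2=\sum_{i\in I}\|E^B_{i\cdot}\|+\sum_{j\in J}\|E^A_{\cdot j}\|.
\]
Assign to each match the first cell attaining $f_1$. Matches with the same cell conflict. The Cauchy--Schwarz inequality, over cells for $f_1$ and over rows and columns for $f_2$, gives
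\[
\int f_1\,d\mu\le Dm^{-0.725},\qquad
\int f_2\,d\mu\le D\Bigl(\iint(a+b)\,d\mu\,d\mu\Bigr)^{1/2}\le\frac{4k\tau}{1000}.
\]
Thus $\int(m^{1/5}f_1+100f_2/(k\tau))\,d\mu\le0.4+o(1)<Z$. Some match therefore has $f_1\le m^{-1/5}$ and $f_2\le k\tau/100$.

Since $I\subseteq\Gamma_A$ and $J\subseteq\Gamma_B$, Lemma~\ref{lem:stable} applies to both sides of this match. In the perturbed game it gives a strategy on $I$ whose pure best responses are $J$, and a strategy on $J$ whose pure best responses are $I$. They form an equilibrium that pays both players at least $\tau$. So every game at distance less than $D$ from $\mathcal G$ has such an equilibrium. By Remark~\ref{rem:gauss}(iii), the other games have probability at most $e^{-D^2/2}$.
\end{proof}

\subsection{Equilibria in wide games}\label{app:wide}

\begin{proof}[Proof of Proposition~\ref{prop:nash}\textup{(ii)}]
Here $m\le L^{100}$. Put $k=409$. Fix a closed spherical cap $\Omega$ of positive measure, inside the open positive orthant of $\R^k$, on which $\|z\|_1<1+\eps$. Let $b>0$ be a lower bound for all coordinates on $\Omega$. Let $\eta\in(0,b^2)$ be a small constant. By Lemma~\ref{lem:ball}(ii), we may assume that the hull of the columns of $B$ contains $r\Ball$. Its coordinate projections then contain balls of the same radius.

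\emph{Step 1: removing rows with unusually large entries.} For a set $Q$ of $k+1$ rows, let
\[
Y_Q=\sum_j\Bigl(\sum_{i\in Q}B_{ij}^2-2L-\sqrt L\Bigr)_+ .
\]
Integrating the chi-squared density gives $\E e^{Y_Q/4}\le(1+CL^ke^{-L-\sqrt L/2})^n\le2$. Call $Q$ irregular if $Y_Q>\eta L$; this has probability at most $2n^{-\eta/4}$. Disjoint sets are independent. The probability that there are at least $m/(2k+2)$ disjoint irregular sets is therefore at most
\[
(2m^{k+1}n^{-\eta/4})^{m/(2k+2)}\le e^{-cmL}.
\]
Outside this event, deleting a maximal disjoint family leaves a set $R$ of at least $m/2$ rows with no irregular subset.

\emph{Step 2: many disjoint facets.} Fix $I\subseteq R$ of size $k$, and let $X_j$ be column $j$ of $B$ restricted to $I$. For $\|X_j\|\ge r$ put $\alpha_j=\arccos(r/\|X_j\|)$, so that $\alpha_j^2\le(\|X_j\|^2-r^2)/r^2$. A vertex $X_j$ of a facet makes an angle at most $\alpha_j$ with the facet's normal. Hence the normal and all directions through the facet are within angle $2\alpha_j$ of one another, where now $X_j$ is its longest vertex.

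Call $X_j$ long if $\|X_j\|^2>2L+2\sqrt L$. For a long point, $\|X_j\|^2-r^2\le3(\|X_j\|^2-2L-\sqrt L)$. Since $I$ lies in a set that is not irregular, $\sum_{\text{long}}\alpha_j^2\le3\eta$. The directions through facets with a long vertex thus have measure at most $C\eta$. Choose $\eta$ so that this is less than half the measure of $\Omega$.

All vertices of the other facets have $\alpha_j\le2L^{-1/4}$. Among the remaining directions in $\Omega$, take a maximal set with pairwise angles at least $10L^{-1/4}$. It has at least $cL^{(k-1)/4}=cL^{102}$ elements, and facets through these directions have disjoint vertex sets. The normal $\theta$ of each such facet is positive and has $\|\theta\|_1\le1+\eps$. Its vertex set $J$ is therefore the set of pure best responses to the strategy $\theta/\|\theta\|_1$ on $I$. They pay player 2 at least $r/(1+\eps)\ge(1-\eps)\sqrt{2L}$.

All coordinates of these vertices are at least $b\sqrt L$. Suppose a column were used for two different sets $I,I'\subseteq R$, and take $i\in I'\setminus I$. Then $Y_{I\cup\{i\}}\ge b^2L-2\sqrt L>\eta L$, a contradiction. So $B$ determines at least $c\binom mkL^{102}$ pairs $(I,J)$ with pairwise disjoint sets $J$.

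\emph{Step 3: revealing $A$.} Say that such a pair succeeds if, in the hull of the rows of $A$ restricted to $J$, the rows $I$ span a facet with positive normal and height at least $\sqrt{\log m}$. A success gives an equilibrium as required, since player 1 earns at least $\sqrt{\log m/k}\ge\tau$.

By Lemma~\ref{lem:ball}(i), the hull has a facet of this height with probability at least $1/2$. By symmetry under sign changes of columns and permutations of rows, each pair succeeds with probability at least $2^{-k-1}/\binom mk$. Given $B$, the pairs succeed independently. They all fail with probability at most $e^{-cL^{102}}\le e^{-cmL}$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:main}(i)}\label{app:upper}

It suffices to prove part (i) along sequences on which $L/\sqrt m\to\gamma\in[0,\infty]$. Fix a small $\eps>0$. Put $u=\tau$ if $\gamma=0$, and $u=(1-\eps)\sqrt{2L}$ if $\gamma>0$. In the second case $(m,n)$ is eventually wide. If some equilibrium pays player 2 at least $u$, then maximin dominance requires $U_2\ge u$. By Proposition~\ref{prop:nash} and \eqref{eq:psibounds},
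\[
p_{m,n}\le\PP(U_2\ge u)+e^{-2\Psi(m,n)}.
\]
We bound $\PP(U_2\ge u)$ in three cases.

\paragraph{Case $\gamma=0$.}
Here $\Psi\sim m\log4$, so we may discard events of probability $O(e^{-2m})$. In particular we assume the conclusions of Lemma~\ref{lem:net} for $B$. For $X$ as in that lemma, let $H(X)$ be the event that some heavy $w$ satisfies $Xw\ge-K^{-1}\|w\|\one$. Outside the exceptional event of the lemma, $H(X)$ implies $\|(Xw^0)_-\|\le4\sqrt d/K$ for some $w^0\in\mathcal W$. Lemma~\ref{lem:orthant} and a union bound give
\begin{equation}\label{eq:H}
\PP(H(X))\le2^{-m+o(m)}.
\end{equation}
Suppose $U_2\ge\tau$. Then $\|x\|\,\|By\|\ge K^{10}$, and Lemma~\ref{lem:net}(i) gives $\|x\|\ge K^9/\sqrt m$.

First let $n\ge C_0m$. By Lemma~\ref{lem:ball}(iii) and \eqref{eq:radius}, we may assume $v_2\ge0$ and $-v_1\ge\sqrt\lambda\|x\|$. Then $-Ay^*\ge K^9\sqrt{\lambda/m}\,\one$, so $y^*$ witnesses $H(-A)$. The uniform strategy shows that $\PP(v_1<-3)\le ne^{-9m/2}$, so we may also assume $\|x\|\le3/\sqrt\lambda$. Then $\|By\|\ge K^{10}\sqrt\lambda/3$, and $y$ witnesses $H(B)$.

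Next let $n<C_0m$, so that $\lambda$ is bounded. If $v_1\le-K^5/\sqrt m$, then $y^*$ witnesses $H(-A)$; otherwise $x$ witnesses $H(A^\top)$. If $v_2\le-K^5/\sqrt m$, then $x^*$ witnesses $H(-B^\top)$. Otherwise $y$ witnesses $H(B)$: it is heavy because $\|By\|\ge K^{10}$, and Lemma~\ref{lem:net}(ii) gives $\|y\|\ge K^9/(2\sqrt m)$.

In both cases $A$ and $B$ each lie in an event of probability at most $2^{-m+o(m)}$, by \eqref{eq:H}. They are independent, so $\PP(U_2\ge u)\le4^{-m+o(m)}$.

\paragraph{Case $0<\gamma<\infty$.}
Put $V=-v_1$. By Lemma~\ref{lem:ball}(ii) and \eqref{eq:radius}, outside an event of probability $e^{-\omega(m)}$ we have $\|x\|\le V/r$ and $By\ge0$. Fix $t>0$. If $V\ge t$, then $y^*$ is heavy for $-A$ and $-Ay^*/\|y^*\|\ge t\one$. Lemmas~\ref{lem:orthant} and~\ref{lem:net} give
\begin{equation}\label{eq:V}
\PP(V\ge t)\le\Phi(-t)^me^{o(m)}.
\end{equation}
Now condition on any $A$ with $\|x\|\le t/r$. If $U_2\ge u$, then $\|By\|\ge ur/t\ge cL$, so $y$ is heavy for $B$. Outside an event of probability $e^{-\omega(m)}$, some $w^0\in\mathcal W$ then satisfies
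\[
\|(Bw^0)_-\|\le3\sqrt m/K,\qquad
\ip{x}{Bw^0}\ge u-3\|x\|\sqrt m/K=(1-o(1))u .
\]
By Lemma~\ref{lem:orthant}, uniformly over such $A$,
\begin{equation}\label{eq:U}
\PP(U_2\ge u\mid A)\le2^{-m}\exp\bigl(-2(1-\eps)^2\gamma^2m/t^2+o(m)\bigr).
\end{equation}
Divide $(0,T]$ into intervals of length $\delta$. When $V\in(t-\delta,t]$ with $t\ge2\delta$, multiply \eqref{eq:V} at $t-\delta$ by \eqref{eq:U} at $t$. For $V\le\delta$ use \eqref{eq:U} alone, and for $V>T$ use \eqref{eq:V} alone. These last two terms are negligible when $T$ is large and $\delta$ is small. Letting $\delta\to0$ gives
\[
\liminf\frac{-\log\PP(U_2\ge u)}m\ge\min_{t>0}\Bigl\{\log\frac2{\Phi(-t)}+\frac{2(1-\eps)^2\gamma^2}{t^2}\Bigr\}\ge(1-\eps)^2\lim\frac\Psi m .
\]

\paragraph{Case $\gamma=\infty$.}
Here $\Psi\sim2\sqrt mL$. Put
\[
W_1=\max_j\Bigl(-\frac1{\sqrt m}\sum_iA_{ij}\Bigr),\qquad W_2=\max_j\frac{(x^\top B)_j}{\|x\|}.
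\]
Since $x$ depends only on $A$, these are independent maxima of $n$ standard normal variables. By Lemma~\ref{lem:ball}(ii) we may assume $r\|x\|\le-v_1\le W_1/\sqrt m$. Since $U_2\le W_2\|x\|$, the event $U_2\ge u$ then forces $W_1W_2\ge ur\sqrt m$. For independent standard normal $g,g'$, we have $gg'\le(g^2+g'^2)/2$, and the right side is exponential with mean one. So
\[
\PP(W_1W_2\ge ur\sqrt m)\le n^2e^{-ur\sqrt m}=e^{-(1-\eps+o(1))\Psi}.
\]

As $\eps$ is arbitrary, $p_{m,n}\le e^{-(1-o(1))\Psi}$ in all three cases. \qed

\subsection{The lower bound in Theorem~\ref{thm:main}(i)}\label{app:lower}

Again let $L/\sqrt m\to\gamma$. We may assume that the pairs $(m,n)$ are all moderate or all wide. Put $t^2=2L/(a\sqrt m)$, where $a>0$ is a constant. Take $a=1$ if $\gamma\in\{0,\infty\}$. Otherwise choose $a$ so that $t$ tends to a minimiser of $-\log\Phi(-t)+2\gamma^2/t^2$. In every case
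\begin{equation}\label{eq:choice}
m\log\frac2{\Phi(-t)}+a\sqrt mL\sim\Psi .
\end{equation}

Fix $\eps\in(0,1/100)$ and put $\eta=\eps/10$. Choose disjoint sets of rows $S,T$ with $|S|=s:=\lceil(1+3\eps)a\sqrt m\rceil$ and $|T|=\lceil m^{3/4}\rceil$, and a row $i_0\in T$. Put
\[
R=\sqrt{2\log(mn)},\qquad\beta=2\sqrt{2L/|T|},\qquad
\sigma=\begin{cases}R&\text{in the moderate case},\\ \eps R&\text{in the wide case}.\end{cases}
\]
Then $\sqrt{2L/s}\le(1-\eps)t$, and $t$ and $\beta$ are $o(\sqrt L)$.

\emph{Step 1: three prescribed columns.} Impose the following independent conditions on column 1 of $B$ and columns 1 and 2 of $A$. The cost of a line is minus the logarithm of its probability.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Rows&Condition&Cost at most\\ \midrule
$S$&$B_{i1}\ge(1+\eps)R$&$(1+\eps)^2sL+o(\Psi)$\\
$T$&$\beta\le B_{i1}\le(1+\eta)\beta$&$O(L+m^{3/4}\log m)$\\
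others&$B_{i1}\ge\beta$&$m\log2+m\beta+m\beta^2$\\ \midrule
$S$&$0\le A_{i2}+(1-\eps)t\le\eta\eps t$&$O(L+\sqrt m\log m)$\\
others&$-R\le A_{i2}\le-t$&$-m\log\Phi(-t)+o(m)$\\ \midrule
$S$&$10\sigma\le A_{i1}\le11\sigma$&$61s\sigma^2$\\
$i_0$&$A_{i_01}\ge28R$&$O(L)$\\
others&$|A_{i1}|\le\sigma$&$o(m)$\\ \bottomrule
\end{tabular}
\end{center}
The second, fourth and sixth costs come from multiplying the length of the interval by the least value of the density on it. The rest follow from Remark~\ref{rem:gauss}(i). We have $m\beta^2\le8m^{1/4}L=o(\Psi)$, and so $m\beta=\sqrt{m\cdot m\beta^2}=o(\Psi)$. Also $s\sigma^2=o(m)$ in the moderate case, and $s\sigma^2\le4\eps^2sL$ in the wide case. By \eqref{eq:choice}, the total cost is at most $(1+C\eps+o(1))\Psi$, with $C$ absolute.

\emph{Step 2: the other entries.} With probability $1-o(1)$, independently of Step 1, the remaining entries satisfy the following conditions.
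\begin{enumerate}[label=(T\arabic*)]
\item They all lie in $[-R,R]$, and $B_{i_0j}>2\beta$ for some $j\ge2$.
\item For $j\ge3$, the average of $A_{ij}$ over $S$ is at least $-(1-\eps)t$. For $j\ge2$, the average of $B_{ij}$ over $T$ is at most $\beta/2$.
\item If $j\ge3$ is best for player 2 among columns $2,\dots,n$ against a strategy with support $I$, then $\sum_{i\in I}A_{ij}^2\le|I|\sigma^2$.
\end{enumerate}
Conditions (T1) and (T2) follow from the normal tail estimates. In the moderate case (T1) implies (T3). In the wide case, Lemma~\ref{lem:ball}(ii) lets us assume that every $(I,j)$ in (T3) has $\sum_{i\in I}B_{ij}^2\ge r^2$. A violation with $|I|=k$ then gives $\sum_{i\in I}(A_{ij}^2+B_{ij}^2)\ge r^2+k\sigma^2$. The moment generating function gives $\PP(\chi^2_{2k}\ge z)\le L^ke^{-(1-1/L)z/2}$. A union bound over $j$ and $I$ bounds the probability of a violation by
\[
e^{1+\sqrt L/2}\sum_{k\ge1}\bigl(mLe^{-\eps^2L/2}\bigr)^k=o(1).
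\]

\emph{Step 3: maximin pay-offs.} Consider any game satisfying the conditions of Steps 1 and 2, and any maximin profile $(x,y)$. The uniform strategy on $S$ guarantees player 1 at least $-(1-\eps)t$. Testing $x$ against column 2 gives
\[
-(1-\eps)t\le-(1-\eps)t+\eta\eps t-\eps t\sum_{i\notin S}x_i,
\]
so $\sum_{i\notin S}x_i\le\eta$. Column 1 guarantees player 2 at least $\beta$. Testing $y$ against the uniform strategy on $T$ gives $\beta\le\beta+\eta\beta-(1-y_1)\beta/2$, so $y_1\ge1-2\eta$. The profile therefore puts mass at least $1-3\eta$ on $S\times\{1\}$. All entries are at least $-R$, and $\eps R\le\sigma$. Hence
\[
U_1\ge(1-3\eta)10\sigma-3\eta R>9\sigma,\qquad U_2\ge(1-3\eta)(1+\eps)R-3\eta R>R .
\]

\emph{Step 4: equilibrium pay-offs.} Let $(\bar x,\bar y)$ be any equilibrium, with pay-offs $(\bar u_1,\bar u_2)$, and let $I$ be the support of $\bar x$. All entries in column 2 of $A$ are negative.

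If $I=\{i_0\}$, then $\bar y_1=0$ by (T1), and $\bar u_1\le\sigma$ by (T3). Otherwise average player 1's pay-offs over $I\setminus\{i_0\}$, which contains at least half of $I$. By (T3) and Cauchy--Schwarz,
\[
\bar u_1\le11\sigma\bar y_1+2\sigma\le13R .
\]
Deviating to $i_0$ pays at least $28R\bar y_1-R$. So $\bar y_1\le1/2$, and then $\bar u_1\le7.5\sigma$. In either case player 2 uses some column $j\ge2$, so $\bar u_2\le R$.

The game thus lies in $\mathcal U_M^{m,n}$, and $p_{m,n}\ge e^{-(1+C\eps+o(1))\Psi}$. Letting $\eps\to0$ completes the proof of part (i). \qed

\subsection{Proofs of Theorem~\ref{thm:main}(ii) and (iii)}\label{app:rest}

\begin{proof}[Proof of part \textup{(ii)}]
For $m$ above an absolute constant, the claim follows from part (i) and \eqref{eq:psibounds}. For each single pair $(m,n)$ in the stated range, $0<p_{m,n}<1$ by Remark~\ref{rem:HS}, since $\mathcal C_M$ and $\mathcal C_N$ are disjoint. It remains to show that $n^{-C}\le p_{m,n}\le n^{-c}$ for each fixed $m\ge2$ and all large $n$, with constants that may depend on $m$.

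For the lower bound, take a non-empty bounded open set $Q\subseteq\mathcal U_M^{m,3}$. After adding a constant to each player's pay-offs, we may assume that on $Q$ those of player 1 are below $-2$ and those of player 2 are above $2$. The first three columns of the random game lie in $\sqrt L\,Q$ with probability at least $n^{-C}$. Independently, all other entries lie in $[-2\sqrt L,2\sqrt L]$ with probability tending to one. The other columns are then strictly dominated for player 2 and are never a worst case for player 1. They change neither the equilibria nor the maximin profiles, so the game lies in $\mathcal U_M^{m,n}$.

For the upper bound, maximin dominance requires $U_2>v_2$, so $(By)_i>v_2$ for some row $i$. By complementary slackness $x_i^*=0$, and so $\|x^*\|\ge(m-1)^{-1/2}$. Outside the exceptional event of Lemma~\ref{lem:ball}(ii), \eqref{eq:radius} gives
\[
\frac r{\sqrt{m-1}}\le v_2\le\max_j\frac1m\sum_iB_{ij}.
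\]
This has probability at most $ne^{-mr^2/(2m-2)}=n^{-1/(m-1)+o(1)}$.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
Work along a sequence as in Appendix~\ref{app:upper}. By Proposition~\ref{prop:nash}, with probability tending to one some equilibrium pays at least $(\tau,u)$. We showed that $\PP(U_2\ge u)\to0$. The strategy $y$ is independent of $A$ and has mean $\one/n$ by symmetry. Therefore
\[
\E U_1^2\le\E\sum_jy_j(x^\top A)_j^2\le\frac{\E\|A\|_{\mathrm{op}}^2}n=O(1),
\]
and $\PP(U_1\ge\tau)\to0$. So with probability tending to one, that equilibrium strictly Pareto dominates the unique maximin profile.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}\label{app:equiv}

\emph{Necessity.} Conditions (a) and (b) are invariant under strategic equivalence, so we may suppose that the game is in $\mathcal C_M$. Let $\xi$ be a maximin profile that strictly dominates all equilibria. For each $i$, choose $a_{-i}$ to maximise $u_i(\xi_i,\cdot)$ over the support of $\xi_{-i}$. For every equilibrium $s$,
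\[
u_i(\xi_i,a_{-i})\ge u_i(\xi)>u_i(s)\ge u_i(\xi_i,s_{-i})\ge v_i .
\]
Hence $s_{-i}\ne a_{-i}$, which gives (a). Let $\nu$ be a strategy of the opponent that holds player $i$ to $v_i$. Then $u_i(\xi_i,\cdot)=v_i$ on the support of $\nu$, so $\nu(a_{-i})=0$. Also $\xi_i$ is a best response to $\nu$, and so is the action $a_i$ in its support. This gives (b).

\emph{Sufficiency.} We use the transformation from the proof of HS's Corollary 4. For $H>0$ and a pure profile $b$, put
\[
\widetilde u_i(b)=u_i(b)-u_i(a_i,b_{-i})+H\cdot1\{b_{-i}=a_{-i}\}.
\]
The action $a_i$ guarantees $0$, and nothing earns more than $0$ against the strategy in (b). So $a$ is a maximin profile, and it pays $(H,H)$. By (a) and compactness of the Nash set, there is $\delta>0$ with $s_{-i}(a_{-i})\le1-\delta$ for all equilibria $s$. Then $\widetilde u_i(s)\le2\max|u_i|+(1-\delta)H<H$ for large $H$.

\emph{Computation.} Condition (a) fails exactly when $a_i$ is a best response to some mixture of the opponent's pure best responses to $a_i$. Both this and (b) are linear feasibility problems, and there are $mn$ profiles to test.

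\emph{Share.} Almost surely every pure action has a unique best response. An action then violates (a) only if it belongs to a pure equilibrium. Let $P_i$ be the set of player $i$'s actions that are best responses to some pure action and belong to no pure equilibrium. The expected number of pure equilibria is one. Best responses to pure actions are independent and uniform. So, for fixed $d$, a player with $N\ge m$ actions has at most $d$ distinct ones with probability at most
\[
\binom Nd(d/N)^m\le e^d(d/m)^{m-d}\to0 .
\]
Hence $|P_1|,|P_2|\ge3$ with probability tending to one. Each $a_i\in P_i$ satisfies (a), and violates (b) for at most one $a_{-i}$. As in HS's Lemma 2, the inequality $|P_1||P_2|>|P_1|+|P_2|$ leaves a profile satisfying all the conditions. \qed

\end{document}
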